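\documentclass[11pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\FF}{\mathbf F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Rigid reflections and quasi-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigid roots of a Coxeter group, together with the negative simple roots, are the vertices of a natural graph. For the Weyl group of an acyclic quiver, it is the $1$-skeleton of the cluster complex. We prove that this graph is quasi-isometric to a tree for every Coxeter group of finite rank at least $2$. For quivers the constants are absolute, so the cluster complexes of acyclic quivers are uniformly Gromov hyperbolic. For an irreducible group of rank at least $3$, the graph is bounded in finite and affine types and is quasi-isometric to the Farey graph in all other cases.
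\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a quiver on $n\ge2$ vertices with no oriented cycle. An indecomposable representation of $Q$ without self-extensions is called \emph{exceptional}, and its dimension vector is a \emph{real Schur root}. These roots and the negative simple roots index the cluster variables of $Q$ \cite{BMRRT,CK}. They are the vertices of the \emph{cluster complex}, whose maximal simplices are the clusters. This complex has explicit models in Dynkin and Euclidean types. For wild quivers its global structure is much less understood.

K.-H.~Lee and K.~Lee proposed to describe real Schur roots by curves without self-intersections. Their conjecture was proved by Felikson and Tumarkin \cite{FT} when any two vertices of $Q$ are joined by at least two arrows, and by Nguyen \cite{Ng} in general. In \cite{LL}, Lee and Lee used the same curves to define \emph{rigid reflections} and \emph{rigid roots} for an arbitrary Coxeter group
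\[
W=\la s_1,\dots,s_n \ :\ s_i^2=e,\ (s_is_j)^{m_{ij}}=e\ (i\ne j)\ra .
\]
For a family of groups $W(m)$ of rank $3$, they showed that all rigid roots come from the primitive lattice points in the root system of a rank $2$ Kac--Moody algebra. Lee and Yu \cite{LY} proved that this parametrization is bijective.

This paper is about the shape of the set of all rigid roots of an arbitrary $W$. For simple curves on a surface, the basic result of this kind is the theorem of Masur and Minsky \cite{MM} that the curve graph is Gromov hyperbolic. Arc graphs, which underlie the cluster complexes of surfaces, are also hyperbolic \cite{MS}, with a constant independent of the surface \cite{HPW}. We attach to $W$ a graph $\Gamma(W)$ whose vertices are the rigid roots and the negative simple roots (Definition \ref{def-graph}). For the Weyl group of $Q$ it is the $1$-skeleton of the cluster complex. Our main result says that this graph has a property much stronger than hyperbolicity.

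\begin{thm}\label{thm-in1}
For every Coxeter group $W$ of rank $n\ge2$, the graph $\Gamma(W)$ is quasi-isometric to a tree. For Weyl groups of acyclic quivers the constants depend neither on the quiver nor on its rank.
\end{thm}

We also determine the tree. Recall that the Farey graph has the primitive vectors of $\mathbb Z^2$, up to sign, as vertices and the bases of $\mathbb Z^2$ as edges.

\begin{thm}\label{thm-in2}
Let $W$ be irreducible of rank $n\ge3$. If $W$ is finite or affine, then $\Gamma(W)$ is bounded. Otherwise $\Gamma(W)$ is quasi-isometric to the Farey graph.
\end{thm}

In particular, all connected wild quivers with at least three vertices have quasi-isometric cluster complexes. The closest earlier result known to us concerns quivers with multiple arrows between all pairs of vertices, whose exchange graph is a tree \cite{Wa,FT}. In general the exchange graph has many cycles and can contain planar grids (Example \ref{exa-grid}). Connectivity properties of cluster complexes were established by Hubery \cite{Hu}, and their homotopy type in the Dynkin and Euclidean cases is treated by Qiu and Tang \cite{QT}.

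The idea of the proof is as follows. Each mutation is labeled by a rigid root, its $c$-vector up to sign, and we regard this label as a \emph{vertex} of $\Gamma(W)$. A tilting module $T$ has a summand receiving no maps from the other summands. We show that it keeps this property under every mutation whose label is far from $T$. Dually, a summand with no maps to the others persists if the label is far from the Auslander--Reiten translate $\tau T$. The labels around a square, a pentagon or any other rank $2$ cycle are close to each other. So wherever $T$ and $\tau T$ are far apart, each such cycle preserves one of the two summands, and this cuts the exchange graph into pieces arranged along a tree. The same observation shows that $T$ and $\tau T$ are far apart outside a fixed neighborhood of the preprojective and preinjective modules.

Section \ref{sec-main} contains the definition of $\Gamma(W)$, a precise form of Theorem \ref{thm-in1}, and examples. In Section \ref{sec-clusters} we construct clusters for an arbitrary Coxeter group from representations of quivers. The main theorem is proved in Section \ref{sec-proof}, the key steps being Lemma \ref{lem-source} and Proposition \ref{prop-tau}. Theorem \ref{thm-in2} is proved in Section \ref{sec-branch}.

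\section{Compatible roots and the main theorem}\label{sec-main}

Let $W$ be a Coxeter group with ordered generators $s_1,\dots,s_n$, where $n\ge2$. Put $a_{ij}=2\cos(\pi/m_{ij})$ if $m_{ij}<\infty$, and let $a_{ij}=a_{ji}$ be any integer $\ge2$ if $m_{ij}=\infty$. Let $V$ be the real vector space with basis $\alpha_1,\dots,\alpha_n$ and the symmetric form
\[
(\alpha_i,\alpha_i)=2,\qquad (\alpha_i,\alpha_j)=-a_{ij}\quad(i\neq j).
\]
The group $W$ acts faithfully and discretely on $V$ by $s_i(x)=x-(x,\alpha_i)\alpha_i$. Its reflections $s_\alpha$ correspond to the positive roots $\alpha$. If all $m_{ij}$ lie in $\{2,3,\infty\}$, then $W$ is the Weyl group of the acyclic quiver with $a_{ij}$ arrows from $i$ to $j$ for $i<j$. We call this the \emph{quiver case}.

A \emph{Hurwitz move} on a tuple of positive roots is the replacement
\[
(\dots,\alpha,\beta,\dots)\longmapsto(\dots,\pm s_\alpha(\beta),\alpha,\dots),
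\]
with the sign that makes the new root positive, or the inverse of such a replacement.

\begin{definition}
A positive root is \emph{rigid} if it occurs in a tuple obtained from $(\alpha_1,\dots,\alpha_n)$ by Hurwitz moves. Two distinct rigid roots are \emph{noncrossing} if they occur in the same such tuple.
\end{definition}

This agrees with the definition of rigid roots by curves in \cite{LL}. Indeed, when all $m_{ij}=\infty$, both definitions give the real Schur roots \cite{FT,CB}. For a general $W$, both give the images of the rigid reflections of that universal group.

\begin{definition}\label{def-graph}
The vertices of $\Gamma(W)$ are the rigid roots and $-\alpha_1,\dots,-\alpha_n$. Two vertices are joined by an edge in the following cases:
\begin{enumerate}
\item they are noncrossing rigid roots $\alpha,\beta$ with $(\alpha,\beta)\ge0$;
\item one is $-\alpha_i$, and the other is a rigid root whose $\alpha_i$-coordinate is zero;
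\item they are distinct negative simple roots.
\end{enumerate}
\end{definition}

We will see that $\Gamma(W)$ is connected. Write $d$ for its path metric and $B(X,r)$ for the set of vertices at distance at most $r$ from $X$.

\begin{thm}\label{thm-main}
There is a constant $D$, depending on $W$, with the following property. If a geodesic $g$ and a path $p$ in $\Gamma(W)$ have the same end points, then every vertex of $g$ is within distance $D$ of a vertex of $p$. In the quiver case one can take $D=56$.
\end{thm}

By Manning's bottleneck criterion \cite[Theorem 4.6]{Ma}, a graph with this property is quasi-isometric to a simplicial tree, with constants depending only on $D$. Thus Theorem \ref{thm-main} implies Theorem \ref{thm-in1}. Taking $p$ to be two sides of a geodesic triangle, we also see directly that triangles are uniformly thin.

\begin{example}\label{exa-farey}
If $n=2$, then $\Gamma(W)$ is a cycle of length $m_{12}+2$, or a line when $m_{12}=\infty$. If $n=3$ and all $m_{ij}=\infty$, the cluster complex consists of triangles glued along a trivalent tree, and the link of each vertex is a line. So $\Gamma(W)$ is the Farey graph.
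\end{example}

\begin{example}
The group $W(m)$ of \cite{LL} has $n=3$, $m_{12}=m_{23}=m$ and $m_{13}=\infty$. Let $m\ge3$ and $x=2\cos(\pi/m)$. One Hurwitz move gives the tuple $(\alpha_1,\,x\alpha_2+\alpha_3,\,\alpha_2)$. Since $(x\alpha_2+\alpha_3,\alpha_2)=x>0$, the last two roots are adjacent. The roots $\alpha_2$ and $\alpha_3$ are noncrossing but not adjacent. The graph $\Gamma(W(m))$ has vertices of finite and of infinite valence, and by Theorem \ref{thm-in2} its quasi-isometry type is the same for all $m\ge3$.
\end{example}

\begin{example}\label{exa-grid}
For the quiver $1\rightrightarrows2\to3\to4\rightrightarrows5$, the clusters containing $-\alpha_3$ form an infinite square grid in the exchange graph. For an orientation of the diagram $E_{10}$, any two mutations of the initial cluster span a square or a pentagon. Nevertheless, both cluster complexes are quasi-isometric to the Farey graph.
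\end{example}

\section{Clusters}\label{sec-clusters}

To treat all labels $m_{ij}$ at once, we use Heng's representations of quivers in fusion categories \cite{He}. Clusters stable under a fusion category were studied by Qiu and Zhang \cite{QZ}. We prove the facts about them that we need. A reader interested only in the quiver case may take $\FF$ to be the category of vector spaces. Then $\pi$ below is the identity, and every block has one member.

\medskip

Let $\FF$ be a fusion category over $\mathbb C$, and write $\dim$ for the Frobenius--Perron dimension. Sums over $L$ run over the simple objects of $\FF$, and $\delta=\sum_L(\dim L)^2$. By an \emph{$\FF$-category} we mean a category $\cA$ equivalent to the finite dimensional complex representations of an acyclic quiver, possibly disconnected, together with an action $X\mapsto X\otimes L$ of $\FF$ by exact functors. We call the objects of $\cA$ modules. The functor $-\otimes L^*$ is both left and right adjoint to $-\otimes L$. Hence the action preserves projectives and injectives, and commutes with the Auslander--Reiten translation and the Nakayama functor. A subcategory is \emph{stable} if it is preserved by the action.

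Let $K=K_0(\cA)\otimes\mathbb R$, with the Euler form $\la X,Y\ra=\dim_{\mathbb C}\Hom(X,Y)-\dim_{\mathbb C}\Ext^1(X,Y)$. The operator
\[
\pi(x)=\delta^{-1}\sum_L(\dim L)\,x\otimes L
\]
on $K$ is idempotent and self-adjoint. Its image $V$ consists of the $x$ with $x\otimes L=(\dim L)x$ for all $L$, and the Euler form is nondegenerate on $V$. We call $\dim_{\mathbb R}V$ the \emph{rank} of $\cA$.

Given $W$, choose $\FF$ containing objects $\Pi_{ij}$ of dimension $a_{ij}$. A product of $\mathfrak{sl}_2$ fusion categories will do, and in the quiver case we take vector spaces. Let $\cA(W)$ be the category of families of objects $X_1,\dots,X_n$ of $\FF$ with morphisms $\Pi_{ij}\otimes X_i\to X_j$ for $i<j$. It is an $\FF$-category, and its quiver has the vertices $(i,L)$. If $S_{i,L}$ are the simple modules, then the vectors $\alpha_i=\delta^{-1/2}\sum_L(\dim L)[S_{i,L}]$ form a basis of $V$, and
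\[
\la\alpha_i,\alpha_i\ra=1,\qquad \la\alpha_i,\alpha_j\ra=-a_{ij},\qquad\la\alpha_j,\alpha_i\ra=0\qquad(i<j).
\]
So $V$, with $(x,y)=\la x,y\ra+\la y,x\ra$, is the space of Section \ref{sec-main}.

\medskip

Let $\cA$ be any $\FF$-category of rank $n$. We recall the ordinary cluster complex $\widehat\Delta(\cA)$ \cite{BMRRT,Hu}. Its vertices are the exceptional modules and the shifts $P[1]$ of the indecomposable projectives, where $P[1]$ has class $-[P]$. Two modules are \emph{compatible} if $\Ext^1$ vanishes between them in both directions. The shift $P[1]$ is compatible with all shifts, and with the modules $X$ such that $\Hom(P,X)=0$. The simplices are the sets of pairwise compatible vertices. We use the following facts.

\begin{enumerate}
\item[(F1)] The classes in a maximal simplex form a basis of $K$, and a simplex of codimension one lies in exactly two maximal ones. The Auslander--Reiten translation extends to an automorphism $\tau$ of $\widehat\Delta(\cA)$ with $\tau P_i=P_i[1]$ and $\tau(P_i[1])=I_i$ \cite{BMRRT}.
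\item[(F2)] The modules in a simplex have endomorphism ring $\mathbb C$, and there is no oriented cycle of nonzero maps between distinct ones \cite[\S4]{HR}.
\item[(F3)] For a simplex $\sigma$, let $\sigma^\perp$ be the category of modules $Y$ with $\Hom(X,Y)=\Ext^1(X,Y)=0$ for all $X\in\sigma$, where $P[1]$ is read as $P$. It is closed under kernels, cokernels and extensions, and is equivalent to the representations of an acyclic quiver. The space $K$ is the direct sum of $K_0(\sigma^\perp)\otimes\mathbb R$ and the span of $\sigma$. There is an isomorphism from $\widehat\Delta(\sigma^\perp)$ to the link of $\sigma$ which preserves classes modulo the span of $\sigma$ \cite[\S\S1.2--1.3]{IT}.
\end{enumerate}

A simplex is \emph{stable} if the direct sums of its members are preserved by $\FF$. A minimal nonempty stable simplex is called a \emph{block}. A block consists either of modules or of shifts. All its members are summands of the objects $X\otimes L$, for any one member $X$. Hence distinct blocks are disjoint. By adjunction, two blocks are compatible as soon as one member of the first is compatible with all members of the second.

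\begin{lem}\label{lem-block} \hfill
\begin{enumerate}
\item Every stable simplex is a disjoint union of blocks. For a block $O$, there is a positive combination $\alpha_O\in V$ of its classes such that $\la\alpha_O,\alpha_O\ra=1$ and $\pi[X]\in\mathbb R_{>0}\,\alpha_O$ for all $X\in O$.
\item There is no nonzero map between distinct members of a block of modules.
\item Let $O\ne O'$ be compatible blocks of modules with $\Hom(O,O')\neq0$. Then each member of $O$ has a nonzero map to $O'$, and each member of $O'$ receives one from $O$. Consequently there is no oriented cycle of nonzero maps between distinct blocks of modules in a simplex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On the span of a stable simplex, $\pi$ is a nonnegative idempotent matrix with positive diagonal. Put it in block triangular form with irreducible diagonal blocks $\pi_{aa}$. These are positive idempotents, so they have rank one. For $a\ne b$ we have $\pi_{ab}\ge\pi_{aa}\pi_{ab}+\pi_{ab}\pi_{bb}$ entrywise. Thus $G=\pi_{aa}\pi_{ab}\pi_{bb}$ satisfies $G\ge2G$, which forces $\pi_{ab}=0$.

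(2) Otherwise, by (F2), some $X\in O$ has a nonzero map to another member but receives none. Then $\la X,\alpha_O\ra>\la\alpha_O,X\ra$. But neither side changes when $[X]$ is replaced by $\pi[X]$, a multiple of $\alpha_O$.

(3) For $X\in O$ and $X'\in O'$, the numbers $\la X,\alpha_{O'}\ra$ and $\la\alpha_O,X'\ra$ are positive multiples of $\la\alpha_O,\alpha_{O'}\ra>0$. The last assertion now follows from (F2).
\end{proof}

Let $\Delta(\cA)$ be the simplicial complex whose vertices are the blocks and whose simplices are the sets of pairwise compatible blocks. We identify its simplices with the stable simplices of $\widehat\Delta(\cA)$, and $|\sigma|$ denotes the number of blocks in $\sigma$. The automorphism $\tau$ acts on $\Delta(\cA)$.

For $x\in K$, let $\cT_x$ consist of the modules all of whose nonzero quotients $U$ satisfy $\la x,U\ra>0$. Let $\cF_x$ consist of those all of whose nonzero submodules $U$ satisfy $\la x,U\ra<0$. Define $\overline\cT_x$ and $\overline\cF_x$ with weak inequalities. Then $(\cT_x,\overline\cF_x)$ and $(\overline\cT_x,\cF_x)$ are torsion pairs \cite[\S3.1]{BKT}. Let $\sigma(x)$ be the set of vertices $X$ of $\widehat\Delta(\cA)$ such that $X\in\cT_x$ if $X$ is a module, and $\tau X\in\cF_x$ if $\tau X$ is a module.

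Let $Z\subset K$ be the closed convex cone spanned by the positive imaginary roots of the quiver, or $\{0\}$ if there are none. We have $\la z,z\ra\le0$ for $z\in Z$, and every limit ray of positive real roots lies in $Z$ \cite[Proposition 5.2, Lemma 5.8]{Ka2}. Parts (1) and (2) of the next lemma go back to Asai \cite{As}, and (3) is close to a result of \cite{DHL}.

\begin{lem}\label{lem-sigma} \hfill
\begin{enumerate}
\item The set $\sigma(x)$ is a simplex, and the condition $X\in\sigma(x)$ is open in $x$.
\item If $x$ is a positive combination of the classes in a simplex $\sigma$, then $\sigma(x)=\sigma$.
\item If $x\in V$, then $\sigma(x)$ is stable.
\item If $x\notin Z$, then $\sigma(x)$ is nonempty.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from $\Hom(\cT_x,\cF_x)=0$, the Auslander--Reiten formula, and the finiteness of the set of classes of submodules of a module.

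(2) Let $X,Y\in\sigma$. If $X$ is a module with a nonzero quotient $U$, compatibility gives $\la Y,U\ra\ge0$, with strict inequality for $Y=X$. If $\tau X$ is a module with a nonzero submodule $U$, it gives $\la Y,U\ra\le0$, again strictly for $Y=X$. So $\sigma\subset\sigma(x)$. Suppose that $X\in\sigma(x)\setminus\sigma$. Extend $\sigma\cup\{X\}$ to a maximal simplex, and let $X'$ be the vertex exchanged with $X$. For small $\epsilon>0$ the simplex $\sigma(x+\epsilon[X'])$ contains both $X$ and $X'$, which is impossible.

(3) The function $\varphi(M)=\max_{U\subset M}\la x,U\ra$ is additive on direct sums, and $\varphi(M\otimes L)\ge(\dim L)\varphi(M)$. Hence
\[
\psi(M)=\delta^{-1}\sum_L(\dim L)\varphi(M\otimes L)-\varphi(M)\ge0 .
\]
Since $\delta^{-1}\sum_L(\dim L)L$ is idempotent in the fusion algebra, $\sum_L(\dim L)\psi(M\otimes L)=0$. Therefore $\psi(M)=0$, and $\varphi(M\otimes L)=(\dim L)\varphi(M)$. It follows that $\overline\cF_x=\{M:\varphi(M)=0\}$ and $\overline\cT_x=\{M:\varphi(M)=\la x,M\ra\}$ are stable. By adjunction so are $\cT_x$ and $\cF_x$, and this gives the claim.

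(4) Suppose first that some coordinate $x_i=\la x,I_i\ra$ is negative. Then $I_i\notin\overline\cT_x$, so $I_i$ has a nonzero quotient in $\cF_x$. This quotient is injective, so $\sigma(x)$ contains a shift.

Now let $x\ge0$. Choose a linear form $f$ with $f(x)<0$ and $f>0$ on $Z\setminus\{0\}$. Only finitely many positive roots have $f\le0$, and they are real. Write $x=\lim[G_k]/N_k$, where $N_k$ is a positive integer and $G_k$ is a general module of its dimension vector. By \cite{Ka1}, $G_k$ is a direct sum of modules with trivial endomorphism rings and no extensions between different summands. Since $f(x)<0$, after passing to a subsequence some exceptional module $E$ occurs in $G_k$ at least $cN_k$ times, where $c>0$ is fixed. We have $\Ext^1(G_k,E)=\Ext^1(E,G_k)=0$. As in (2), $\la G_k,U\ra\ge cN_k$ for nonzero quotients $U$ of $E$. If $E$ is not projective, $\la G_k,U\ra\le-cN_k$ for nonzero submodules $U$ of $\tau E$. In the limit we get $E\in\sigma(x)$.
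\end{proof}

\begin{prop}\label{prop-complex}
The complex $\Delta(\cA)$ is $(n-2)$-connected. For each simplex $\sigma$, the $\FF$-category $\sigma^\perp$ has rank $n-|\sigma|$, and the link of $\sigma$ is isomorphic to $\Delta(\sigma^\perp)$.
\end{prop}

\begin{proof}
Map $\Delta(\cA)$ to $V$ by $O\mapsto\alpha_O$, linearly on simplices. A point $x$ of the image has a negative coordinate or satisfies $\la x,x\ra>0$, so it lies in $V\setminus Z$. By Lemma \ref{lem-sigma}, the open sets $\{x:O\subset\sigma(x)\}$ cover $V\setminus Z$. A partition of unity gives a map $V\setminus Z\to\Delta(\cA)$ sending $x$ into $\sigma(x)$. The composite maps each simplex of $\Delta(\cA)$ into itself, so it is homotopic to the identity. Since $V\cap Z$ is a pointed closed convex cone, $V\setminus Z$ is contractible or equal to $V\setminus\{0\}$. This proves the first assertion.

The space $V$ of $\sigma^\perp$ is cut out of that of $\cA$ by the $|\sigma|$ independent equations $\la\alpha_O,x\ra=0$, $O\in\sigma$. By Lemmas \ref{lem-block} and \ref{lem-sigma}, a simplex is stable exactly when some positive combination of its classes lies in $V$. The isomorphism in (F3) respects this condition. In one direction, use that projection along the span of $\sigma$ commutes with $\pi$. In the other, add a large multiple of $\sum_{O\in\sigma}\alpha_O$.
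\end{proof}

In rank one the indecomposable projectives form a single block. So by Lemma \ref{lem-block}(2) the category is semisimple, and its complex consists of two points. It follows that the maximal simplices of $\Delta(\cA)$, which we call \emph{clusters}, have $n$ vertices, and that a simplex $\sigma$ with $n-1$ vertices lies in exactly two clusters. We regard $\sigma$ as an \emph{edge} joining these clusters. The indecomposable modules of $\sigma^\perp$ form a block, called the \emph{label} of the edge.

The link of a simplex $\omega$ with $n-2$ vertices is a line or a cycle. When it is a cycle, attach a $2$-cell, called a \emph{polygon}, along the edges containing $\omega$. Let $\cP$ be the resulting complex of clusters, edges and polygons. For a simplex $\sigma$, let $\cP_\sigma$ be the subcomplex of cells whose simplices contain $\sigma$.

\begin{cor}\label{cor-sc}
The complex $\cP$ and all the subcomplexes $\cP_\sigma$ are connected and simply connected.
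\end{cor}

\begin{proof}
By Proposition \ref{prop-complex}, $\cP_\sigma$ is the complex $\cP$ of $\sigma^\perp$. We use induction on $n$, the cases $n\le2$ being clear. For $n\ge3$, the subcomplexes $\cP_X$ indexed by the vertices $X$ cover $\cP$. Their nonempty intersections are the $\cP_\sigma$, and their nerve is the simply connected complex $\Delta(\cA)$. The nerve theorem \cite[Theorem 10.6]{Bj} completes the proof.
\end{proof}

Let $p$ be a path in the $1$-skeleton of $\Delta(\cA)$ from $X$ to $Y$, and let $T\ni X$ and $T'\ni Y$ be clusters. By Corollary \ref{cor-sc}, there is an edge path in $\cP$ from $T$ to $T'$ each of whose edges contains a vertex of $p$. We call it a \emph{lift} of $p$.

\begin{lem}\label{lem-two}
Let $\cK$ be an $\FF$-category of rank $2$, let $Y$ be a block of modules, and let $\beta$ be the block of modules in $Y^\perp$. If $\beta$ and $Y$ are not compatible, then the members of $Y$ are simple and projective in $\cK$.
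\end{lem}

\begin{proof}
The members of $Y$ are all projective or all nonprojective. In the second case, let $A$ be a projective generator, so that $\Hom(Y,A)=0$. Form the universal extension $0\to A\to G\to Y'\to0$, where each $Y_1\in Y$ occurs $\dim_{\mathbb C}\Ext^1(Y_1,A)$ times in $Y'$. By Lemma \ref{lem-block}(2), $G$ is a nonzero module in $Y^\perp$. Since $\Ext^1(G,Y)=0$, the block $\beta$ is compatible with $Y$. In the first case, the radical of a member of $Y$ is projective and lies in $Y^\perp$, again by Lemma \ref{lem-block}(2). If it is nonzero, then $\beta$ is compatible with $Y$.
\end{proof}

A \emph{complete sequence} is a sequence $(O_1,\dots,O_n)$ of blocks of modules with $O_i\subset O_j^\perp$ for $i<j$. Its members form a complete exceptional sequence in the sense of \cite{CB}, since their perpendicular category has rank zero.

\begin{prop}\label{prop-roots}
For $\cA=\cA(W)$, the map $O\mapsto\alpha_O$ takes the complete sequences onto the Hurwitz orbit of $(\alpha_1,\dots,\alpha_n)$. It is an isomorphism from the $1$-skeleton of $\Delta(\cA)$ to $\Gamma(W)$.
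\end{prop}

\begin{proof}
The map is injective by Lemma \ref{lem-sigma}(2). Consecutive terms $O,O'$ of a complete sequence generate an $\FF$-category $\cK$ of rank $2$, namely the appropriate perpendicular category of the other terms. We may replace $(O,O')$ by $(O'',O)$, where $O''$ is the block of modules in $O^\perp\cap\cK$. The conditions $\la\alpha_O,\alpha_{O''}\ra=0$ and $\la\alpha_{O''},\alpha_{O''}\ra=1$ give $\alpha_{O''}=\pm s_{\alpha_O}(\alpha_{O'})$. So this operation and its dual realize the Hurwitz moves.

We claim that these operations connect all complete sequences, in any $\FF$-category. Any term $O$ can be moved unchanged to the last position. So by induction applied to $O^\perp$, two sequences with a common term are connected. By Lemma \ref{lem-block}(3), every cluster can be ordered into a complete sequence, with the shifts replaced by projectives and placed last. The claim now follows from the connectedness of $\Delta(\cA)$ for $n\ge2$. The simple modules of $\cA(W)$ give a complete sequence with vectors $\alpha_1,\dots,\alpha_n$, and the first assertion follows.

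Thus the blocks of modules correspond to the rigid roots, and compatible blocks give noncrossing roots with $(\alpha,\beta)\ge0$. Conversely, noncrossing roots belong to consecutive terms $O,O'$ of some complete sequence. If $O$ and $O'$ are not compatible, then $\Ext^1(O,O')\neq0$, and $\Hom(O,O')=0$ by Lemma \ref{lem-two}. Hence $(\alpha_O,\alpha_{O'})<0$. Finally, in the isomorphism of graphs we relabel the block of the shifts $P_{i,L}[1]$ by $-\alpha_i$. It has the required neighbors by definition.
\end{proof}

From now on we identify $\Gamma=\Gamma(W)$ with the $1$-skeleton of $\Delta=\Delta(\cA(W))$. In particular, $\tau$ is an isometry of $\Gamma$, and labels of edges of $\cP$ are vertices of $\Gamma$.

\begin{lem}\label{lem-mu}
If $\omega$ is a polygon, then $(\ ,\ )$ is positive definite on the plane of $V$ belonging to $\omega^\perp$. There is an integer $\mu\ge2$ such that any two labels on the boundary of a polygon are at distance at most $\mu$. In the quiver case one can take $\mu=2$.
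\end{lem}

\begin{proof}
Since $\Delta(\omega^\perp)$ is finite, $\omega^\perp$ has finitely many indecomposable preprojectives. So its quiver is a union of Dynkin quivers, and the form is positive definite. Delete the two adjacent blocks of shifts from the cycle $\Delta(\omega^\perp)$. What remains is a path in $\Gamma$ containing all the labels in question. Its vertices are distinct positive roots in a positive definite plane, so their reflections generate a finite subgroup of $W$. Finite subgroups of $W$ have bounded order. In the quiver case $\omega^\perp$ has type $A_1\times A_1$ or $A_2$, and the path has at most three vertices.
\end{proof}

Call an $\FF$-category \emph{irreducible} if it is not a product of two nonzero stable subcategories. For $\cA(W)$ this means that $W$ is irreducible.

\begin{lem}\label{lem-irr}
In an irreducible $\FF$-category, every block of modules has a member on every connected component of the quiver. The components are all Dynkin, all Euclidean or all wild, according as $(\ ,\ )$ is positive definite, degenerate positive semidefinite, or indefinite on $V$.
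\end{lem}

\begin{proof}
The blocks of projectives divide the vertices of the quiver into $n$ fibers. By Lemma \ref{lem-block}(3) and irreducibility, every component meets every fiber. The coordinates $\la P,x\ra=\la\pi[P],x\ra$ of a vector $x\in V$ have constant sign on each fiber. Taking $x=\alpha_O$ gives the first assertion.

The simple modules of a fiber form a block, since they are the indecomposables of a perpendicular category of rank one. The vectors of these blocks form a basis of $V$ whose Gram matrix is irreducible with nonpositive off-diagonal entries. Let $x$ be a positive eigenvector for its least eigenvalue. Then $(x,[S])=(x,\pi[S])$ has the sign of that eigenvalue for every simple module $S$. Now apply \cite[Theorem 4.3]{Ka2} to each component.
\end{proof}

\section{Proof}\label{sec-proof}

This section contains the proof of Theorem \ref{thm-main}. Lemma \ref{lem-source} shows that certain vertices of a cluster survive mutations with distant labels. We use it first to construct separating sets of bounded diameter (Lemma \ref{lem-track}). These control the preprojective and preinjective part of $\Gamma$ (Lemma \ref{lem-belt}) and the displacement of $\tau$ (Proposition \ref{prop-tau}). We then use Lemma \ref{lem-source} a second time to decompose $\cP$ along a tree. Until the proof of the theorem, $W$ is infinite and irreducible, and $n\ge3$.

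\medskip

A cluster is \emph{tilting} if it contains no shifts. A vertex $Y$ of a tilting cluster $T$ is a \emph{source} if $\Hom(X,Y)=0$ for all other $X\in T$, and a \emph{sink} if $\Hom(Y,X)=0$ for all other $X\in T$. Every tilting cluster has a source and a sink by Lemma \ref{lem-block}(3).

\begin{lem}\label{lem-source}
Let $T$ and $T'$ be tilting clusters joined by an edge with label $\beta$.
\begin{enumerate}
\item If $Y$ is a source of $T$ and $d(\beta,Y)\ge2$, then $Y$ is a source of $T'$.
\item If $Y$ is a sink of $T$ and $d(\beta,\tau Y)\ge2$, then $Y$ is a sink of $T'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sigma=T\cap T'$. If $Y\notin\sigma$, then $Y\subset\sigma^\perp$ and so $\beta=Y$, a contradiction. Thus $Y\in\sigma$. Put $\omega=\sigma\setminus\{Y\}$. The rank $2$ category $\omega^\perp$ contains $Y$ and $\beta$, and $\beta\subset Y^\perp$. By Lemma \ref{lem-two}, the members of $Y$ are simple and projective in $\omega^\perp$.

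Suppose that a member $X$ of the new block of $T'$ has a nonzero map to some $Y_1\in Y$. Let $U\subset X$ be the sum of the images of all maps from members of $\omega$. Then $U$ is a quotient of a direct sum of members of $\omega$. Hence $\Ext^1(G,U)=0$ for every member $G$ of a block of $T'$, and it follows that $X/U\in\omega^\perp$. The map $X\to Y_1$ factors through $X/U$, so $Y_1$ is a direct summand of $X/U$. Since $\Ext^1(X,U)=0$, every endomorphism of $X/U$ lifts to $X$. As $\End X=\mathbb C$, we get $X/U=Y_1$. Finally $\Ext^1(Y_1,U)=0$, so $X\cong Y_1$. This is a contradiction.

(2) In the opposite category, sinks become sources. The label of $\sigma$ becomes the block $\beta'$ with $\Hom(\beta',\sigma)=\Ext^1(\beta',\sigma)=0$. This block is not projective, because no shift is compatible with $\sigma$. By the Auslander--Reiten formulas $\tau\beta'\subset\sigma^\perp$, so $\beta=\tau\beta'$. The hypothesis therefore says that $\beta'$ and $Y$ are not compatible, and the proof of (1) applies.
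\end{proof}

Let $\Delta_0$ be the cluster of all shifts, and put $\Delta_k=\tau^k\Delta_0$. The clusters $\Delta_k$ are pairwise disjoint. They consist of the preprojective modules for $k<0$ and of the preinjective modules for $k>0$. We call their union the \emph{belt}. All other blocks consist of regular modules, and we call them \emph{regular}.

Order the blocks of projectives $O_1,\dots,O_n$ so that $\Hom(O_i,O_j)=0$ for $i<j$. The clusters $\{O_1[1],\dots,O_i[1],O_{i+1},\dots,O_n\}$ form an edge path from $\Delta_{-1}$ to $\Delta_0$. In particular $\Delta_{-1}\cup\Delta_0$ has diameter at most $3$ in $\Gamma$. The translates of this path by the powers of $\tau$ form a line $\ell$ in $\cP$.

\begin{lem}\label{lem-regular}
Some vertex of $\Delta_0$ is adjacent to a regular block.
\end{lem}

\begin{proof}
Otherwise, by connectedness and $\tau$-invariance, all vertices lie in the belt. On each component of the quiver, all but finitely many indecomposable preprojective and preinjective modules have full support. Hence $\Delta$ is locally finite, and $\tau$ acts freely on it with finitely many orbits of simplices. Since $\cP$ is connected and infinite, $\Delta$ has no nonzero $(n-1)$-cycle. So $\Delta$ is contractible by Proposition \ref{prop-complex}, and $\Delta/\la\tau\ra$ is homotopy equivalent to a circle. But the sum of its top cells is a nonzero homology class mod $2$ of degree $n-1\ge2$.
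\end{proof}

Fix such a vertex $z\in\Delta_0$ and a member $N$ of a regular block adjacent to $z$. Put $r=\mu+3$. Say that a cluster \emph{generates} $N$ if $N$ is a quotient of a direct sum of its modules. For a tilting cluster $T$ this is equivalent to $\Ext^1(T,N)=0$.

An edge of $\cP$ is a \emph{cut edge} if exactly one of its ends generates $N$. A \emph{track} is a class of cut edges under the equivalence relation generated by lying on a common polygon. Each polygon has an even number of cut edges, all in one track. So by Corollary \ref{cor-sc}, every closed edge path crosses each track an even number of times. For a track $t$, let $V(t)\subset\Gamma$ be the union of the simplices $\sigma\in t$. If $t$ is crossed an odd number of times by an edge path from $T$ to $T'$, then, by lifting, every path in $\Gamma$ from a vertex of $T$ to a vertex of $T'$ meets $V(t)$.

\begin{lem}\label{lem-track}
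For each track $t$, either $V(t)\subset B(z,r)$, or $V(t)\subset B(Y,1)$ for some vertex $Y$ with $d(Y,z)\ge r$.
\end{lem}

\begin{proof}
Let $\sigma$ be a cut edge, and let $U\subset N$ be the sum of the images of all maps from the modules of $\sigma$. As one end of $\sigma$ does not generate $N$, we have $N/U\ne0$. As the other end does, $N/U\in\sigma^\perp$. So some member of the label of $\sigma$ is a quotient of $N$, and the label is adjacent to $z$. By Lemma \ref{lem-mu}, all labels on a polygon with a cut edge lie in $B(z,\mu+1)$.

Suppose that some $\sigma\in t$ has a vertex outside $B(z,r)$, and let $T$ be an end of $\sigma$. Then $T$ is tilting, and it has a source $Y$ with $d(Y,z)\ge r$. All the labels just considered are at distance at least $2$ from $Y$. Moreover, every cluster adjacent to a cluster containing $Y$ lies in $B(Y,2)$, so it is tilting. Both ends of any edge of $t$ can be reached from $T$ along edges of $t$ and of polygons with an edge in $t$. By Lemma \ref{lem-source}(1), $Y$ is a source of every cluster on the way. Hence $V(t)\subset B(Y,1)$.
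\end{proof}

\begin{lem}\label{lem-belt}
If $i<j\le k$, then every path in $\Gamma$ from a vertex of $\Delta_i$ to a vertex of $\Delta_k$ meets $B(\tau^jz,r)$.
\end{lem}

\begin{proof}
We may assume $j=0$. The clusters on $\ell$ up to $\Delta_{-1}$ are preprojective and tilting, so they generate the regular module $N$. Those from $\Delta_0$ on do not, since their modules are preinjective. Thus $\ell$ has an odd number of cut edges, all between $\Delta_{-1}$ and $\Delta_0$. Some track $t$ contains an odd number of them, and so every path as in the statement meets $V(t)$. The set $V(t)$ meets $\Delta_{-1}\cup\Delta_0\subset B(z,3)$. Since $r\ge5$, Lemma \ref{lem-track} gives $V(t)\subset B(z,r)$.
\end{proof}

\begin{prop}\label{prop-tau}
For every vertex $X$, every path in $\Gamma$ from $X$ to $\tau X$ comes within distance $r$ of the belt.
\end{prop}

\begin{proof}
If the components of the quiver are Euclidean, the regular modules have defect zero and do not span $K$. So every cluster meets the belt, and there is nothing to prove. Assume that the components are wild. We use the theorems of Kerner and Baer \cite{Ke,Ba}: if $G$ and $H$ are nonzero regular modules over a connected wild quiver, then
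\begin{equation}\label{eqn-KB}
\Hom(\tau^jG,H)=0\quad\text{and}\quad\Hom(G,\tau^jH)\neq0\qquad\text{for }j\gg0 .
\end{equation}

Suppose that a path $p$ from $X$ to $\tau X$ stays at distance more than $r$ from the belt. Choose a cluster $T\ni X$ and a lift of $p$ from $T$ to $\tau T$. The translates of the lift form a bi-infinite edge path $\ell'$, all of whose clusters consist of regular blocks. Let $T'$ be a cluster on the lift. By \eqref{eqn-KB}, $\Ext^1(\tau^{-j}T',N)=0$ and $\Hom(\tau^jT',N)=0$ for $j\gg0$. So $\tau^{-j}T'$ generates $N$ and $\tau^jT'$ does not. Therefore $\ell'$ crosses cut edges a finite, odd number of times, and it crosses some track $t$ an odd number of times. For all large $j$, every path from $\tau^{-j}X$ to $\tau^jX$ must then meet $V(t)$.

The set $V(t)$ contains a vertex of a translate of $p$. By Lemma \ref{lem-track}, $V(t)\subset B(Y,1)$ for some $Y$, and $B(Y,1)$ does not meet the belt. Choose a path $q$ from $X$ to the belt. By \eqref{eqn-KB} and Lemma \ref{lem-irr}, for each regular block $G$ the block $\tau^jG$ is not compatible with $Y$ when $|j|$ is large. So $\tau^{-j}q$ and $\tau^jq$ avoid $B(Y,1)$ for $j\gg0$. Joining them inside the belt, we get a path from $\tau^{-j}X$ to $\tau^jX$ that avoids $V(t)$. This is a contradiction.
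\end{proof}

The last step covers a simply connected complex by two families of pieces, in the spirit of \cite{FW}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first dispose of the cases excluded above. If $W$ is reducible, $\Gamma$ is a join and has diameter $2$. Rank $2$ is covered by Example \ref{exa-farey}. If $W$ is finite, so is $\Gamma$, and only the constant in the quiver case needs comment. In types $A_n$ and $D_n$, fewer than $n$ positive roots have full support. So every vertex is within distance $2$ of $\Delta_0$, and the diameter is at most $5$. In types $E_6,E_7,E_8$ there are at most $128$ vertices, each of valence at least $6$, so the diameter is less than $56$.

Now let $W$ be infinite and irreducible, with $n\ge3$. Say that an edge of $\cP$ has \emph{type $1$} if its ends are tilting and have the same sources, and \emph{type $2$} if its ends are tilting and have the same sinks. A polygon has type $i$ if all its edges do. An edge or polygon of neither type is \emph{bad}. Put
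\[
R=r+\lfloor(\mu+4)/2\rfloor+2 .
\]

We claim that all vertices of all clusters of a bad cell are within distance $R-1$ of the belt. Since $n\ge3$, these clusters have a common vertex $X$, and it suffices to show that $X$ is within $R-2$ of the belt. This is clear if one of the clusters is not tilting. Otherwise, by Lemma \ref{lem-source}, there are labels $\beta_1,\beta_2$ of edges of the cell and vertices $Y_1,Y_2$ of its clusters with $d(\beta_1,Y_1)\le1$ and $d(\beta_2,\tau Y_2)\le1$. Passing through $Y_1,\beta_1,\beta_2,\tau Y_2$ and using Lemma \ref{lem-mu}, we obtain
\[
d(X,\tau X)\le\mu+4 .
\]
The claim follows from Proposition \ref{prop-tau}, because $X$ and $\tau X$ have the same distance from the belt.

Let $\cP^2$ be the subcomplex made of all clusters and all cells of type $2$. Let $\cP^1$ be the subcomplex made of all clusters and the closures of all remaining cells. Call the connected components of $\cP^1$ and of $\cP^2$ \emph{pieces}. The \emph{shadow} of a piece is the union of its clusters, a subset of $\Gamma$.

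The clusters in a piece of $\cP^2$ have a common vertex, so its shadow has diameter at most $2$. The same holds for a piece of $\cP^1$ all of whose edges have type $1$. In any other piece of $\cP^1$, each cluster is joined by edges of type $1$ to a cluster of a bad cell, and shares a vertex with that cluster. So the shadow of such a piece lies within distance $R$ of the belt.

The pieces are connected subcomplexes covering $\cP$, and no three of them meet. Their nerve is therefore a connected graph whose fundamental group is a quotient of $\pi_1(\cP)$. By Corollary \ref{cor-sc}, it is a tree.

Let $X,Y$ be vertices of $\Gamma$. Choose clusters $T\ni X$ and $T'\ni Y$, and let $C_0,\dots,C_m$ be the geodesic in this tree from a piece containing $T$ to a piece containing $T'$. Every edge path from $T$ to $T'$ meets all the $C_i$. By lifting, every path $p$ from $X$ to $Y$ meets all their shadows. Put $x_0=X$ and $x_{m+1}=Y$. For $1\le i\le m$, let $x_i$ be a vertex of a cluster in $C_{i-1}\cap C_i$. One of these two pieces belongs to $\cP^2$, so $p$ passes within distance $2$ of $x_i$.

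Both $x_i$ and $x_{i+1}$ lie in the shadow of $C_i$. If $d(x_i,x_{i+1})>2$, they are thus within distance $R$ of vertices of $\Delta_a$ and $\Delta_b$, respectively, for some $a,b$. In this case insert the vertices $\tau^jz$ between $x_i$ and $x_{i+1}$, with $j$ running from $a$ to $b$. For any $p$, there is a path from $\Delta_a$ to $\Delta_b$ within distance $R+2$ of $p$. By Lemma \ref{lem-belt}, all inserted vertices are within distance $D_0=R+r+2$ of $p$.

We have constructed a sequence from $X$ to $Y$, with steps of length at most $R+1$, such that every path from $X$ to $Y$ passes within $D_0$ of each term. Given a geodesic $g$ from $X$ to $Y$, mark on $g$ a vertex within $D_0$ of each term, beginning with $X$ and ending with $Y$. Marks of consecutive terms are at distance at most $2D_0+R+1$, and every vertex of $g$ lies between two such marks. Every mark is within $2D_0$ of $p$. So the theorem holds with
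\[
D=3D_0+\lfloor(R+1)/2\rfloor .
\]
In the quiver case $\mu=2$, $r=5$, $R=10$, $D_0=17$ and $D=56$.
\end{proof}

\section{The quasi-isometry type}\label{sec-branch}

In this section we prove Theorem \ref{thm-in2}. The point is to show that $\Gamma$ branches infinitely near every vertex. Until the proof of the theorem, $W$ is irreducible, neither finite nor affine, and $n\ge3$. By Lemma \ref{lem-irr}, all components of the quiver are wild. We need two more facts about a connected wild quiver; see also the survey \cite{Ke}.

\begin{enumerate}
\item[(F4)] Let $\Phi$ be the Coxeter transformation, so that $\la x,y\ra=-\la y,\Phi x\ra$, and let $\lambda>1$ be its spectral radius. There are positive vectors $y^\pm$ with $\Phi y^\pm=\lambda^{\pm1}y^\pm$ and $\la y^-,y^+\ra=1$ such that
\[
\lambda^{-k}\Phi^kx\to\la y^-,x\ra y^+,\qquad\lambda^{-k}\Phi^{-k}x\to\la x,y^+\ra y^-\qquad(k\to\infty).
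\]
For an indecomposable module $X$, the number $\la y^-,X\ra$ is negative if $X$ is preprojective and positive otherwise. The number $\la X,y^+\ra$ is negative if $X$ is preinjective and positive otherwise \cite{PT,Ri}.
\item[(F5)] Let $X$ be a regular exceptional module of quasi-length $l\ge2$ with quasi-socle $S$. The modules filtered by $S,\tau^{-1}S,\dots,\tau^{1-l}S$ form a category $\cU$ of type $A_l$ in which $X$ is projective and injective. The category $\cU\cap X^\perp$ has type $A_{l-1}$, contains $S$, and is a direct factor of $X^\perp$. Its indecomposables have quasi-length less than $l$ \cite{St}.
\end{enumerate}

Call a regular block \emph{good} if one of its members is quasi-simple, that is, if the almost split sequence ending in that member has an indecomposable middle term.

\begin{lem}\label{lem-good}
A regular block which is not good is adjacent to two good blocks that are not compatible with each other.
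\end{lem}

\begin{proof}
Let $O$ be such a block, and apply (F5) to a member $X$ of least quasi-length. The other members of $O$ lie in $X^\perp$ but not in the direct factor $\cU\cap X^\perp$. So they have no maps or extensions, in either direction, with this factor or with $X$, and hence none with $\cU$. It follows that $S$ and $\tau^{-1}S$ are compatible with all members of $O$. It also follows that $\cU\cap X^\perp$ is a direct factor of $O^\perp$. Thus $S$ is preprojective in the $\FF$-category $O^\perp$, and so belongs to a block $E$. The blocks $E$ and $\tau^{-1}E$ have the required properties.
\end{proof}

Call an edge of $\cP$ a \emph{bridge} if it lies on no polygon. By Corollary \ref{cor-sc}, removing a bridge disconnects $\cP$.

\begin{lem}\label{lem-bridge}
For each good block $E$, there are infinitely many bridges $\sigma$, pairwise disjoint as simplices, such that $\sigma\cup\{E\}$ is a cluster.
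\end{lem}

\begin{proof}
Let $0\to\tau E_1\to M\to E_1\to0$ be an almost split sequence with $E_1\in E$ and $M$ indecomposable. By Lemma \ref{lem-block}(2) and the Auslander--Reiten formulas, $M\in E^\perp$, and $\Hom(Y,\tau E)=\Ext^1(Y,\tau E)=0$ for all $Y\in E^\perp$.

We first show that $E^\perp$ is irreducible with wild components. In the quiver case this is due to Strauss \cite{St}. Suppose that $E^\perp=\cK_1\times\cK_2$ with nonzero stable factors and $M\in\cK_1$. Let $V_1,V_2\subset V$ be the corresponding subspaces. For $x\in V_2$ we have $\la E_1,x\ra=0$ and $\la x,E_1\ra=\la x,M\ra=0$. So $V_2$ is orthogonal to $V_1+\mathbb R\alpha_E$. Complete sequences of $\cK_1$ and $\cK_2$, followed by $E$, form a complete sequence, and each of its roots lies in one of these two orthogonal subspaces. Hurwitz moves preserve this property. By Proposition \ref{prop-roots} it holds for the simple roots, contrary to the irreducibility of $W$.

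Next let $\lambda$ be the spectral radius of $\Phi$ on $K$, and put $x^\pm=\lim_k\lambda^{-k}\Phi^{\pm k}\alpha_E\in V$. By (F4) these vectors are isotropic, $(x^+,x^-)<0$, and $\la\alpha_E,x^+\ra>0>\la\alpha_E,x^-\ra$. So a positive combination $x$ of them has $\la\alpha_E,x\ra=0$ and $(x,x)<0$. By Lemma \ref{lem-irr}, the components of $E^\perp$ are wild.

Let $\tau_E$ and $\Phi_E$ be the translation and the Coxeter transformation of $E^\perp$. For $k\ge0$, let $\sigma_k$ consist of the $n-1$ blocks $\tau_E^{-k}P$, where $P$ runs over the blocks of projectives of $E^\perp$. These are pairwise disjoint simplices of $\Delta$. Fix $P$, and put $\omega=\sigma_k\setminus\{\tau_E^{-k}P\}$. Then $\omega^\perp$ contains $\tau E$, and also the block $\gamma_k$ of modules in $\omega^\perp\cap E^\perp$. We have $\alpha_{\gamma_k}=\pm\Phi_E^{-k}\alpha_{\gamma_0}$. Hence $(\alpha_{\tau E},\alpha_{\gamma_k})$ is a fixed positive multiple of
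\[
\la\tau E_1,\alpha_{\gamma_k}\ra=\la M,\alpha_{\gamma_k}\ra=\pm\la\Phi_E^k[M],\alpha_{\gamma_0}\ra .
\]
The block $\gamma_0$ meets the component of $E^\perp$ containing $M$, and either all or none of its members are preinjective in $E^\perp$. So by (F4) the absolute value of this number tends to infinity with $k$. By Lemma \ref{lem-mu}, $\omega$ is not a polygon for $k\gg0$. Thus $\sigma_k$ is a bridge for $k\gg0$.

If $M$ is not preprojective in $E^\perp$, then $\Ext^1(\sigma_k,M)=0$. Hence $\Ext^1(\sigma_k,E_1)=0$, and $\sigma_k\cup\{E\}$ is a cluster. If $M$ is preprojective, then $\Ext^1(M,\sigma_k)=0$ for $k\gg0$. Hence $\Ext^1(\tau E_1,\sigma_k)=0$, and $\sigma_k\cup\{\tau E\}$ is a cluster. In this case we use the bridges $\tau^{-1}\sigma_k$.
\end{proof}

A ray in $\Gamma$ is \emph{proper} if it eventually leaves every bounded set.

\begin{prop}\label{prop-rays}
For each good block $E$, there are infinitely many proper rays in $\Gamma$ such that every path joining two of them meets $B(E,1)$.
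\end{prop}

\begin{proof}
For a bridge $\sigma$ from Lemma \ref{lem-bridge}, let $H(\sigma)\subset\cP$ be the side of $\sigma$ not containing $\sigma\cup\{E\}$. The subcomplex $\cP_E$ is connected and contains none of these bridges, so the sets $H(\sigma)$ are pairwise disjoint. The line $\ell$ contains none of them either, so it meets at most one $H(\sigma)$.

Take $\sigma_1$ with $H(\sigma_1)$ disjoint from $\ell$, and let $\sigma_1\cup\{X\}$ be its end in $H(\sigma_1)$. Then $\cP_X\subset H(\sigma_1)$, so $X$ is regular. By Lemma \ref{lem-good}, there is a good block $E'\notin\sigma_1$ equal or adjacent to $X$, and $\cP_{E'}\subset H(\sigma_1)$. Now apply Lemma \ref{lem-bridge} to $E'$. All but finitely many of the resulting bridges $\sigma_2$ are disjoint from $\sigma_1$ and satisfy $\sigma_1\cup\{E\}\notin H(\sigma_2)$, which implies $H(\sigma_2)\subset H(\sigma_1)$. Continuing, we obtain pairwise disjoint simplices $\sigma_1,\sigma_2,\dots$ with $H(\sigma_1)\supset H(\sigma_2)\supset\cdots$.

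By lifting, a path in $\Gamma$ from $E$ to a vertex of a cluster in $H(\sigma_i)$ meets each of $\sigma_1,\dots,\sigma_i$, so it has at least $i$ vertices. Choose an infinite edge path in $H(\sigma_1)$ which eventually stays in each $H(\sigma_i)$. Its clusters contain a proper ray of $\Gamma$. There are infinitely many choices of $\sigma_1$. A path from the ray for $\sigma_1$ to the ray for another choice meets $\sigma_1\subset B(E,1)$, again by lifting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-in2}]
If $W$ is finite, so is $\Gamma$. If $W$ is infinite, Lemma \ref{lem-regular} shows that every vertex of the belt is within distance $2$ of a regular block. A Euclidean quiver has only finitely many regular exceptional modules, so $\Gamma$ is bounded when $W$ is affine.

In the remaining case, every vertex is within distance $3$ of a good block by Lemma \ref{lem-good}. By Theorem \ref{thm-main}, $\Gamma$ is quasi-isometric to a simplicial tree $\mathbb T$, which we may take to be countable. By Proposition \ref{prop-rays}, there is an integer $c$ such that the complement of any ball of radius $c$ in $\mathbb T$ has infinitely many components containing a geodesic ray.

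Choose a root of $\mathbb T$, and let $\mathbb T'$ be the union of the geodesic rays starting there. Every vertex of $\mathbb T$ is within distance $c$ of $\mathbb T'$. For a vertex $x$ of $\mathbb T'$, consider the ball of radius $c$ about a descendant of $x$ at distance $c+1$. Its complement shows that $x$ has infinitely many descendants in $\mathbb T'$ at distance $2c+2$. Keep only the vertices of $\mathbb T'$ whose depth is a multiple of $2c+2$, and join each to its descendants at the next such depth. The result is the regular tree of countably infinite valence, and it is quasi-isometric to $\Gamma$. By Example \ref{exa-farey}, the Farey graph is one of the graphs to which this conclusion applies. This completes the proof.
\end{proof}

\end{document}
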